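\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{Hypothesis}{Hypothesis}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\E{\mathbb E}
\def\P{\mathbb P}
\def\Q{\mathbb Q}
\def\F{\mathcal F}
\def\LL{\mathcal L}
\DeclareMathOperator{\dist}{dist}

\title{Sharp H\"older exponents for the well-posedness\\ of semilinear stochastic wave equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Masiero and Priola proved pathwise uniqueness for semilinear stochastic abstract wave equations whose drift is $\alpha$-H\"older continuous with $\alpha>2/3$. We find the exact range of exponents. For drifts depending on time and displacement only, as in the wave and plate equations, pathwise uniqueness holds for all bounded $\alpha$-H\"older drifts if and only if $\alpha\ge1/2$. If the drift may also depend on the velocity, the condition is $\alpha\ge2/3$. The counterexamples are scalar, so they also show that the exponent $2/3$ is sharp for kinetic SDEs. For the one-dimensional Dirichlet wave equation with space-time white noise and a local nonlinearity, we prove that a bounded measurable drift is enough.
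\end{abstract}

\section{Introduction}

We determine how much H\"older regularity of the drift is needed for strong well-posedness of semilinear stochastic wave equations. The model problem is
\begin{equation}\label{wave}
\left\{\begin{array}{l}
\partial_t^2y(t,\xi)=\partial_\xi^2y(t,\xi)+b(t,\xi,y(t,\xi))+\dot W(t,\xi),\qquad t\in(0,T],\ \xi\in(0,1),\\[2pt]
y(t,0)=y(t,1)=0,\qquad y(0,\cdot)=x_1,\qquad \partial_ty(0,\cdot)=x_2,
\end{array}\right.
\end{equation}
with $\dot W$ a space-time white noise. Like the stochastic plate equation, it is an instance of
\begin{equation}\label{abs}
y''(t)=-\Lambda y(t)+B(t,y(t),y'(t))+\dot W(t),\qquad y(0)=x_1,\quad y'(0)=x_2 .
\end{equation}
Here $\Lambda$ is a positive self-adjoint operator with trace class inverse on a Hilbert space $U$, $W$ is a cylindrical Wiener process in $U$, and $B$ is bounded.

Masiero and Priola \cite{MP} (see also \cite{MP24}) proved pathwise uniqueness for \eqref{abs}, and Lipschitz dependence on the initial condition in mean square, when $B$ is $\alpha$-H\"older continuous with $\alpha>2/3$. They need the same exponent for \eqref{wave} and for the plate. Under their assumption on $\Lambda$ we prove the following.
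\begin{itemize}
\item[(i)] If $B=B(t,y)$, pathwise uniqueness holds for $\alpha\ge1/2$. For general $B$ it holds with exponent $\alpha\ge2/3$ in the displacement and any positive exponent in the velocity. Above these endpoints the dependence on the initial condition is Lipschitz in every $L^p(\Omega)$, uniformly in time (Theorem \ref{main}).
\item[(ii)] For every $\Lambda$, neither $1/2$ nor $2/3$ can be lowered (Theorem \ref{counter}).
\item[(iii)] For \eqref{wave}, pathwise uniqueness holds for every bounded Borel function $b$ (Theorem \ref{meas}).
\end{itemize}

Later work on pathwise uniqueness in Hilbert spaces, such as \cite{AMP}, \cite{AB} and \cite{ABGS}, treats damped and parabolic equations. We know of no improvement of the condition $\alpha>2/3$ for \eqref{wave} or \eqref{abs}. For kinetic SDEs in finite dimension the same condition is due to Chaudru de Raynal \cite{CdR}, and Wang and Zhang \cite{WZ} reach the order $2/3$ under an additional Dini condition. The exponent $2/3$ is also required there for forces depending only on the position (see \cite{Pr}), and the recent survey \cite{Pa} records that its sharpness was unknown. Thus (i) and (ii) appear to be new even for $U=\R$.

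The closest result to (ii) is due to Hess-Childs and Rowan \cite{HR}, who obtain sharp pathwise non-uniqueness for first order SDEs in $\R^2$. The closest result to (iii) is due to Bogso, Dieye, Menoukeu Pamen and Proske \cite{BDMP}. They use Malliavin calculus to treat bounded measurable drifts for the equation $\partial_s\partial_tX=b(s,t,X)+\partial_s\partial_tW$ with constant data on the two axes. In \eqref{wave} there are reflections at the boundary, and the Cauchy data are arbitrary elements of $L^2\times H^{-1}$.

We use neither backward SDEs nor Kolmogorov equations. In Section \ref{sec-reg} we estimate how the time integral of a H\"older function along the Ornstein--Uhlenbeck process changes when a finite energy wave is added. The exponent $1/2$ comes from isolating two Gaussian coordinates of the noise, which act on this wave as a random position and a random velocity. The $L^2$ velocity averaging argument of Golse, Lions, Perthame and Sentis \cite{GLPS} then gains half a derivative, whereas the smoothing of the transition semigroup gains one third. For deterministic Hamiltonian flows and almost every initial condition, a gain from the second order structure was obtained by Champagnat and Jabin \cite{CJ}.

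In Section \ref{sec-uni} we apply these estimates to the difference of two solutions by dyadic Riemann sums, in the spirit of \cite{Da}, \cite{CG} and \cite{Le}; sewing in Hilbert spaces is used for parabolic equations in \cite{ABGS}. The difference of the displacements is differentiable in time, and this lets us absorb the logarithmic loss at the endpoints. Section \ref{sec-meas} proves (iii) by using an estimate of Davie \cite{Da} along characteristics. Section \ref{sec-counter} contains the counterexamples. From \cite{HR} we take the idea of a random drift, singular only at time zero, that separates two solutions scale by scale. The Appendix contains the controls used in Section \ref{sec-reg}.

\begin{remark}
The drifts in (ii) depend on time and act on a single eigenvector of $\Lambda$. Sharpness therefore refers to the abstract classes of drifts, and (iii) shows that local nonlinearities can behave better. We do not know whether $1/2$ can be lowered for the plate equation with a local nonlinearity.
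\end{remark}

\section{Notations and preliminary results}

We work in the setting of \cite{MP}. Let $U\ne\{0\}$ be a real separable Hilbert space.

\begin{Hypothesis}\label{H1}
The operator $\Lambda$ on $U$ is self-adjoint and positive, and $\Lambda^{-1}$ is of trace class.
\end{Hypothesis}

Let $(e_j)$ be an orthonormal basis with $\Lambda e_j=\lambda_je_j$. Let $V=\mathcal D(\Lambda^{1/2})$, with dual $V'$, and put
\[
K=V\times U\subset H=U\times V' .
\]
The components of $x\in H$ are $x_1$ and $x_2$. The operator $Ax=(x_2,-\Lambda x_1)$ generates a group $e^{tA}$ which is unitary on both $H$ and $K$. We set $Gu=(0,u)$, so that $|Gu|_K=|u|_U$. For $k\in K$ the function $w(t)=(e^{tA}k)_1$ is $C^1$ with values in $U$, and
\begin{equation}\label{free}
w'(t)=(e^{tA}k)_2,\qquad |w'(t)|_U\le|k|_K .
\end{equation}
On the time scale $\delta>0$ we use the norm $\|k\|_\delta=|k_1|_U+\delta|k|_K$. By \eqref{free},
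\begin{equation}\label{shift}
|(e^{tA}k)_1|_U\le\|e^{tA}k\|_\rho\le\|k\|_{\rho+|t|},\qquad \rho\ge0,\ t\in\R .
\end{equation}
We write
\[
S_t=\int_0^te^{(t-r)A}G\,dW_r,\qquad \LL_tu=\int_0^te^{(t-r)A}Gu(r)\,dr\quad\text{for } u\in L^2(0,t;U).
\]
Under Hypothesis \ref{H1}, $S$ is a continuous Gaussian process in $H$ (see \cite[Section 2]{MP}).

Let $B:[0,T]\times H\to U$ be Borel and bounded. A \emph{weak mild solution} of \eqref{abs} is a continuous adapted $H$-valued process $X$, on a stochastic basis $(\Omega,\F,(\F_t),\P)$ carrying a cylindrical $(\F_t)$-Wiener process $W$, such that
\begin{equation}\label{mild}
X_t=e^{tA}x+\int_0^te^{(t-r)A}GB(r,X_r)\,dr+S_t,\qquad t\in[0,T].
\end{equation}
\emph{Pathwise uniqueness} means that two solutions on the same basis, with the same $W$ and $x$, coincide. A solution is \emph{strong} if it is adapted to the augmented filtration of $W$.

\begin{Hypothesis}\label{H2}
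The function $B$ is Borel, $|B|_U\le L$, and one of the following holds for all $t\in[0,T]$, $x\in H$ and $k\in K$.
\begin{itemize}
\item[(a)] $|B(t,x+k)-B(t,x)|_U\le L\big(|k_1|_U^\alpha+|k_2|_U^\nu\big)$, where $\alpha\in[2/3,1)$ and $\nu\in(0,1)$.
\item[(b)] $B(t,x)$ does not depend on $x_2$, and $|B(t,x+k)-B(t,x)|_U\le L|k_1|_U^\alpha$, where $\alpha\in[1/2,1)$.
\end{itemize}
\end{Hypothesis}

Since $|k|_H\le|k_1|_U+C|k_2|_U$, every drift considered in \cite{MP} satisfies (a) with $\nu=\alpha$. We call $\alpha$ \emph{critical} if $\alpha=2/3$ in case (a), or $\alpha=1/2$ in case (b). For integers $n\ge1$ we set
\[
M_n=\begin{cases}n&\text{if $\alpha$ is critical},\\1&\text{otherwise},\end{cases}
\qquad
(\gamma,\gamma')=\begin{cases}(\frac12,\frac{1+\nu}2)&\text{in case (a)},\\[2pt](\frac14,1)&\text{in case (b)}.\end{cases}
\]
In both cases
\begin{equation}\label{gam}
1/4\le\gamma\le\gamma'\le1,\qquad\gamma+\gamma'>1 .
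\end{equation}
The norm of a random variable in $L^p(\Omega)$ is $\|\cdot\|_{L^p}$. Positive constants $C,c$ may change from line to line, and they never depend on $n$.

\begin{remark}\label{girs}
We use two standard facts, valid for bounded Borel $B$ (see \cite{On} and \cite[Sections 1 and 2]{MP}).

First, let $X$ solve \eqref{mild}. By the Girsanov theorem there is a probability $\Q\sim\P$, with $d\P/d\Q\in L^2(\Q)$, under which $\widetilde W_t=W_t+\int_0^tB(r,X_r)dr$ is a cylindrical $(\F_t)$-Wiener process. Under $\Q$, $X$ solves the linear equation driven by $\widetilde W$. The same theorem gives weak existence, and uniqueness of the joint law of $(X,W)$.

Second, by the Yamada--Watanabe theorem, weak existence and pathwise uniqueness imply that there is a unique strong solution.
\end{remark}

\section{Examples}

\subsection{Stochastic wave and plate equations}

Let $D$ be a bounded domain, $U=L^2(D)$ and $B(t,x)=b(t,\cdot,x_1(\cdot))$, where $b$ is Borel and
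\[
|b(t,\xi,y)|\le c_2(\xi),\qquad|b(t,\xi,y)-b(t,\xi,\tilde y)|\le c_1|y-\tilde y|^\alpha ,
\]
with $c_2\in L^2(D)$ and $\alpha\in[1/2,1)$. H\"older's inequality gives
\[
|B(t,x+k)-B(t,x)|_U\le c_1|D|^{(1-\alpha)/2}|k_1|_U^\alpha ,
\]
so Hypothesis \ref{H2}(b) holds. Hypothesis \ref{H1} is checked in \cite[Section 3]{MP} for the Dirichlet Laplacian on $(0,1)$, and for $\Lambda=\Delta^2$ with clamped boundary conditions on a smooth domain $D\subset\R^2$. Hence Theorem \ref{main} applies to the wave equation and to the plate equation for all $\alpha\in[1/2,1)$.

\subsection{Kinetic equations}

Consider in $\R^d\times\R^d$ the system
\begin{equation}\label{kin}
dy_t=v_t\,dt,\qquad dv_t=b(t,y_t,v_t)\,dt+d\beta_t ,
\end{equation}
where $\beta$ is a Brownian motion. Take $U=\R^d$, $\Lambda=I$ and $B=b+\chi(y)$, with $\chi$ bounded, Lipschitz and equal to the identity on a large ball. Then \eqref{kin} coincides with \eqref{abs} while $y$ stays in the ball. By localization, Theorem \ref{main} gives pathwise uniqueness for \eqref{kin} whenever $b$ satisfies Hypothesis \ref{H2}.

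\subsection{Counterexamples to well-posedness below the critical exponents}

\begin{theorem}\label{counter}
Assume Hypothesis \ref{H1} and let $T>0$. In each of the following two classes there is a bounded Borel $B:[0,T]\times H\to U$ such that \eqref{mild} with $x=0$ has neither pathwise uniqueness nor a strong solution.
\begin{itemize}
\item[(a)] For any given $\alpha\in(0,2/3)$: $B$ is $\alpha$-H\"older in $x_1\in U$ and Lipschitz in $x_2\in V'$, uniformly in the other variables. In particular $B(t,\cdot)$ is $\alpha$-H\"older on $H$, uniformly in $t$.
\item[(b)] For any given $\alpha\in(0,1/2)$: $B$ does not depend on $x_2$ and is $\alpha$-H\"older in $x_1\in U$, uniformly in $t$.
\end{itemize}
The same assertions hold for \eqref{kin} with $d=1$.
\end{theorem}

The proof is given in Section \ref{sec-counter}.

\section{Regularizing properties of the Ornstein--Uhlenbeck process}\label{sec-reg}

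In this section Hypothesis \ref{H1} is in force, $J$ is a real separable Hilbert space and $\delta\in(0,1]$. The function $F:[0,\delta]\times H\to J$ satisfies Hypothesis \ref{H2}, with its values measured in $J$. For a deterministic $k\in K$ we study
\[
D_t=\int_0^tf_r\,dr,\qquad f_r=F(r,S_r+e^{rA}k)-F(r,S_r).
\]
Our aim is to bound $D_\delta$ by a multiple of
\[
\Gamma_n(\delta,k)=M_n\delta^\gamma\|k\|_\delta+\delta^{\gamma'}|k|_K+\delta\,2^{-n/2},
\]
for every $n\ge1$. Constants depend only on $L,\alpha,\nu$. We first isolate finitely many coordinates of the noise.

\begin{lemma}\label{split}
Let $u_1,\dots,u_m\in L^2(0,\rho;U)$ be linearly independent, and let $\sigma>0$ satisfy $\sum_i\|u_i\|^2\le\sigma^{-2}$. Then $(S_r)_{r\le\rho}$ has the same law as
\[
\Big(S^*_r+\sigma\sum_{i=1}^mN_i\,\LL_ru_i\Big)_{r\le\rho},
\]
where the $N_i$ are independent standard normal variables, independent of the continuous process $S^*$.
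\end{lemma}

\begin{proof}
Let $\mathcal G$ be the Gram matrix of the $u_i$, and let $Y=\mathcal G^{-1}\big(\int_0^\rho\langle u_j,dW\rangle\big)_{j\le m}$. We have
\[
\E\Big[S_r\int_0^\rho\langle u_j,dW\rangle\Big]=\LL_ru_j,\qquad\E\Big[Y_i\int_0^\rho\langle u_j,dW\rangle\Big]=\delta_{ij}.
\]
So the process $S_r-\sum_iY_i\LL_ru_i$ is uncorrelated with $Y$, and by joint Gaussianity it is independent of $Y$. The covariance of $Y$ is $\mathcal G^{-1}\ge\sigma^2I$. Hence $Y$ has the law of $\sigma N+Y^*$ with $Y^*$ an independent Gaussian vector, whose contribution we include in $S^*$.
\end{proof}

\subsection{Functions of displacement and velocity}

The first estimate in the next lemma is an anisotropic version of a smoothing estimate in \cite[Section 4]{MP}. The second follows from the martingale decomposition behind stochastic sewing \cite{Le}, stopped at level $n$.

\begin{lemma}\label{lemA}
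In case (a), for $r\in[0,\delta]$, $\rho\in(0,1]$, $x\in H$ and $k\in K$,
\begin{equation}\label{smooth}
\big|\E[F(r,x+k+S_\rho)-F(r,x+S_\rho)]\big|_J\le C\big(\rho^{-3(1-\alpha)/2}\|k\|_\rho+\rho^{-(1-\nu)/2}|k|_K\big).
\end{equation}
Moreover $\|D_\delta\|_{L^2}\le C\,\Gamma_n(\delta,k)$ for all $n\ge1$.
\end{lemma}

\begin{proof}
Let $g:\R\to J$ be $\theta$-H\"older with constant $m$, and let $N$ be standard normal. Then
\begin{equation}\label{onedim}
\Big|\frac d{da}\E g(a+\sigma N)\Big|=\sigma^{-1}\big|\E\big[N(g(a+\sigma N)-g(a))\big]\big|\le m\sigma^{\theta-1}.
\end{equation}
By the triangle inequality it suffices to prove \eqref{smooth} for nonzero $k$ of the form $(k_1,0)$ or $(0,k_2)$. By Lemma \ref{control}(ii) and Lemma \ref{split}, $S_\rho$ has the law of $S^*_\rho+\sigma Nk$, with $\sigma^{-1}=C\rho^{-3/2}\|k\|_\rho$. We condition on $S^*$ and apply \eqref{onedim} to $g(a)=F(r,x+S^*_\rho+ak)$. For $k=(k_1,0)$ we take $\theta=\alpha$ and $m=L\|k\|_\rho^\alpha$. For $k=(0,k_2)$ we take $\theta=\nu$ and $m=L|k|_K^\nu$, and note that $\|k\|_\rho=\rho|k|_K$. This proves \eqref{smooth}.

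Let $\mathcal D_j$ be the partition of $[0,\delta]$ into intervals of length $\delta_j=2^{-j}\delta$. For $I\in\mathcal D_j$ put $Y_I=\E[\int_If_r\,dr\mid\F_{\inf I}]$. The Markov property of $S$, \eqref{smooth} and \eqref{shift} give
\[
|Y_I|\le q_j:=C\big(\delta_j^{(3\alpha-1)/2}\|k\|_\delta+\delta_j^{(1+\nu)/2}|k|_K\big).
\]
Let $D^{(j)}=\sum_{I\in\mathcal D_j}Y_I$. If $I',I''$ are the halves of $I$, then $Y_{I'}+Y_{I''}-Y_I$ is $\F_{\sup I}$-measurable and has mean zero given $\F_{\inf I}$. These variables are therefore orthogonal as $I$ ranges over $\mathcal D_j$, and
\[
\|D^{(j+1)}-D^{(j)}\|_{L^2}\le3\cdot2^{j/2}q_j .
\]
Likewise $D_\delta-D^{(n)}$ is a sum of $2^n$ orthogonal terms, each bounded by $4L\delta_n$. Hence
\[
\|D_\delta\|_{L^2}\le C\sum_{j=0}^{n-1}\Big(2^{-j(3\alpha-2)/2}\delta^{1/2}\|k\|_\delta+2^{-j\nu/2}\delta^{(1+\nu)/2}|k|_K\Big)+4L\delta2^{-n/2}\le C\,\Gamma_n(\delta,k).\qedhere
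\]
\end{proof}

\subsection{Functions of the displacement}

We need a Gaussian form of the velocity averaging lemma of \cite{GLPS}.

\begin{lemma}\label{aver}
Let $\alpha\in[1/2,1)$ and let $M_n$ be as in case (b). Let $g:[0,1]\times\R\to J$ be Borel with $|g(\theta,a)-g(\theta,\tilde a)|\le|a-\tilde a|^\alpha$, and let $N_1,N_2$ be independent standard normal variables. Then for $\eta\in\R$ and $n\ge1$,
\[
\Big\|\int_0^1\big[g(\theta,N_1+\theta N_2+\eta)-g(\theta,N_1+\theta N_2)\big]d\theta\Big\|_{L^2}\le C\big(M_n|\eta|+2^{-n}\big).
\]
\end{lemma}

\begin{proof}
The left-hand side is at most $|\eta|^\alpha$, so we may assume $|\eta|\le1$. For an integer $R\ge1$ let $\chi_R$ be a $1$-Lipschitz cutoff, equal to $1$ on $[-2R-1,2R+1]$ and to $0$ outside $[-2R-2,2R+2]$. Put $g_R(\theta,a)=\chi_R(a)(g(\theta,a)-g(\theta,0))$.

On the event $R-1\le\max_i|N_i|<R$ we may replace $g$ by $g_R$, and the density of $(N_1,N_2)$ is at most $e^{-(R-1)^2/2}$ there. So the square of the left-hand side is at most $\sum_Re^{-(R-1)^2/2}I_R$, where
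\[
I_R=\int_{\R^2}\Big|\int_0^1\big[g_R(\theta,a+\theta v+\eta)-g_R(\theta,a+\theta v)\big]d\theta\Big|^2da\,dv .
\]
Let $\hat g_R(\theta,\omega)$ be the Fourier transform in the second variable, with values in the complexification of $J$. We apply Plancherel's theorem first in $a$ and then in $v$:
\begin{align*}
I_R&=\frac1{2\pi}\int_\R|e^{i\omega\eta}-1|^2\int_\R\Big|\int_0^1e^{i\omega\theta v}\hat g_R(\theta,\omega)\,d\theta\Big|^2dv\,d\omega\\
&=\int_0^1\int_\R\frac{|e^{i\omega\eta}-1|^2}{|\omega|}\,|\hat g_R(\theta,\omega)|^2\,d\omega\,d\theta .
\end{align*}
For $j\ge0$ we have
\[
\|g_R(\theta,\cdot)\|^2_{L^2(\R)}\le CR^3,\qquad\|g_R(\theta,\cdot+2^{-j})-g_R(\theta,\cdot)\|^2_{L^2(\R)}\le CR^32^{-2j\alpha}.
\]
The second bound implies $\int_{2^j\le|\omega|\le2^{j+1}}|\hat g_R|^2d\omega\le CR^32^{-2j\alpha}$. Using $|e^{i\omega\eta}-1|\le\min(2,|\omega\eta|)$, we get
\[
I_R\le CR^3\Big(\eta^2\sum_{j=0}^{n-1}2^{j(1-2\alpha)}+\sum_{j\ge n}2^{-j(1+2\alpha)}\Big)\le CR^3\big(M_n\eta^2+4^{-n}\big).
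\]
Summing over $R$ completes the proof.
\end{proof}

\begin{lemma}\label{lemB}
In case (b), $\|D_\delta\|_{L^2}\le C\,\Gamma_n(\delta,k)$ for all $n\ge1$.
\end{lemma}

\begin{proof}
Write $F=F(r,x_1)$ and $w(r)=(e^{rA}k)_1\in V$. We estimate $D_{2h}-D_h$ for $0<h\le\delta/2$. We may assume that $w$ does not vanish identically on $[h,2h]$.

Fix $\phi_1,\phi_2\in C^2([0,2])$ with $\phi_i(0)=\phi_i'(0)=0$, and with $\phi_1(s)=1$ and $\phi_2(s)=s-1$ on $[1,2]$. Let $u_i\in L^2(0,2h;U)$ be the control of Lemma \ref{control}(i) for $\phi(r)=\phi_i(r/h)$. For $r=h(1+\theta)$ with $\theta\in[0,1]$,
\[
(\LL_ru_1)_1=w(r),\qquad(\LL_ru_2)_1=\theta\,w(r).
\]
Since $w\neq0$ on an open subinterval of $[h,2h]$, the controls $u_1,u_2$ are linearly independent. On $[0,2h]$ both $|w|_U$ and $h|w'|_U$ are at most $\|k\|_\delta$, so $\|u_i\|\le Ch^{-3/2}\|k\|_\delta$.

We can thus apply Lemma \ref{split} with $\sigma=ch^{3/2}/\|k\|_\delta$. It shows that $D_{2h}-D_h$ has the law of
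\[
h\int_0^1\big[g(\theta,N_1+\theta N_2+\sigma^{-1})-g(\theta,N_1+\theta N_2)\big]d\theta,\qquad g(\theta,a)=F\big(r,(S_r^*)_1+\sigma a\,w(r)\big),
\]
where again $r=h(1+\theta)$. The function $g$ is $\alpha$-H\"older in $a$ with constant $L(\sigma\|k\|_\delta)^\alpha\le Ch^{3\alpha/2}$. Conditioning on $S^*$ and using Lemma \ref{aver}, we find
\[
\|D_{2h}-D_h\|_{L^2}\le Ch^{1+3\alpha/2}\big(M_n\sigma^{-1}+2^{-n}\big)\le C\big(M_nh^{1/4}\|k\|_\delta+h2^{-n}\big),
\]
because $(3\alpha-1)/2\ge1/4$. We conclude by summing over $h=2^{-j}\delta$, $j\ge1$.
\end{proof}

\subsection{Higher moments}

\begin{theorem}\label{reg}
In both cases, $\|D_\delta\|_{L^p}\le C_p\,\Gamma_n(\delta,k)$ for all $p\in[1,\infty)$ and $n\ge1$.
\end{theorem}

\begin{proof}
This is the classical John--Nirenberg argument. Let $s<\delta$. Conditionally on $\F_s$, we apply Lemma \ref{lemA} or Lemma \ref{lemB} on $[0,\delta-s]$, to the function $(r,x)\mapsto F(s+r,e^{rA}S_s+x)$ and the vector $e^{sA}k$. By \eqref{shift},
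\[
\E\big[|D_\delta-D_s|\,\big|\,\F_s\big]\le\Gamma:=C\,\Gamma_n(\delta,k).
\]
Since $D$ is bounded and continuous, this extends to stopping times $s\le\delta$ by discrete approximation from above. Define $\tau_0=0$ and $\tau_{i+1}=\delta\wedge\inf\{t>\tau_i:|D_t-D_{\tau_i}|\ge4\Gamma\}$. Then $\E[|D_{\tau_{i+1}}-D_{\tau_i}|\mid\F_{\tau_i}]\le2\Gamma$, so $\P(\tau_{i+1}<\delta)\le\frac12\P(\tau_i<\delta)$. It follows that $\P(|D_\delta|>4i\Gamma)\le\P(\tau_i<\delta)\le2^{-i}$.
\end{proof}

\section{Strong uniqueness for the abstract wave equation}\label{sec-uni}

\begin{theorem}\label{main}
Assume Hypotheses \ref{H1} and \ref{H2}. For every $x\in H$, equation \eqref{mild} has a strong solution and pathwise uniqueness holds.

Moreover, let $X,\hat X$ be solutions on the same basis and with the same $W$, starting from $x$ and $x+z$, where $0\ne z\in K$. Then for every $p\in[1,\infty)$,
\[
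\Big\|\sup_{t\le T}|\hat X_t-X_t|_K\Big\|_{L^p}\le
\begin{cases}C|z|_K&\text{if $\alpha$ is not critical},\\[2pt]
C|z|_K\exp\big(C\log^{4/5}(e+|z|_K^{-1})\big)&\text{if $\alpha$ is critical},\end{cases}
\]
where $C$ does not depend on $x$ or $z$.
\end{theorem}

\begin{proof}
We allow $z=0$, and show that for all $p>4$ and $n\ge1$
\begin{equation}\label{goal}
\Big\|\sup_{t\le T}|\hat X_t-X_t|_K\Big\|_{L^p}\le C\exp\big(CM_n^{4/5}\big)\big(|z|_K+e^{-cn}\big).
\end{equation}
Letting $n\to\infty$ gives pathwise uniqueness, and also the estimate for non-critical $\alpha$. For critical $\alpha$ we take $n=\lceil c^{-1}\log(e+|z|_K^{-1})\rceil$. Strong existence then follows from Remark \ref{girs}.

Since $p$ is arbitrary, by the Cauchy--Schwarz inequality it is enough to prove \eqref{goal} under the measure $\Q$ associated with $X$ in Remark \ref{girs}. All norms below refer to $\Q$.

\smallskip\noindent\emph{Step 1: the equation for the difference.}
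Put $\zeta_t=e^{-tA}(\hat X_t-X_t)$. Then
\[
\zeta_t=z+\int_0^te^{-rA}G\big[B(r,X_r+e^{rA}\zeta_r)-B(r,X_r)\big]dr .
\]
So $\zeta$ is adapted, $K$-valued and $2L$-Lipschitz in time. The first component of $Gu$ vanishes for every $u\in U$. Hence \eqref{free} gives, for any fixed $k\in K$,
\[
\frac d{dt}\big(e^{tA}(\zeta_t-k)\big)_1=\big(e^{tA}(\zeta_t-k)\big)_2\quad\text{in }U.
\]
Taking $k=0$ and $k=\zeta_s$, we get for $s\le t$
\begin{equation}\label{pos}
|(e^{tA}\zeta_t)_1|_U\le|(e^{sA}\zeta_s)_1|_U+\int_s^t|\zeta_r|_K\,dr,\qquad
\big|\big(e^{tA}(\zeta_t-\zeta_s)\big)_1\big|_U\le\int_s^t|\zeta_r-\zeta_s|_K\,dr .
\end{equation}

For $k\in K$ let $\Phi_{s,t}(k)=\int_s^te^{-rA}GB(r,X_r+e^{rA}k)\,dr$. Let $k,\tilde k$ be bounded $\F_s$-measurable $K$-valued variables, and let $\delta=t-s\le1$. Conditionally on $\F_s$, we apply Theorem \ref{reg} with $J=K$, the vector $e^{sA}(k-\tilde k)$, and
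\[
F(r,x)=e^{-(s+r)A}GB\big(s+r,\ x+e^{rA}X_s+e^{(s+r)A}\tilde k\big).
\]
This gives
\begin{equation}\label{Phi}
\|\Phi_{s,t}(k)-\Phi_{s,t}(\tilde k)\|_{L^p}\le C\Big(M_n\delta^\gamma\big\|\,\|e^{sA}(k-\tilde k)\|_\delta\big\|_{L^p}+\delta^{\gamma'}\|k-\tilde k\|_{L^p}+\delta2^{-n/2}\Big).
\end{equation}

\smallskip\noindent\emph{Step 2: an estimate on short intervals.}
Let $h=h_0M_n^{-4/5}$, with $h_0\in(0,1)$ to be chosen. Fix $I=[a,a+h]\cap[0,T]$, where $a\in[0,T)$. Set
\[
m(t)=\|\zeta_t\|_{L^p}+h^{-1}\big\|\,|(e^{tA}\zeta_t)_1|_U\big\|_{L^p},\qquad
\Theta=\sup_{s<t\text{ in }I}\Big(\frac h{t-s}\Big)^\gamma\|\zeta_t-\zeta_s\|_{L^p}.
\]
The number $\Theta$ is finite because $\zeta$ is Lipschitz. By the first inequality in \eqref{pos},
\begin{equation}\label{m}
m(t)\le2\big(m(a)+\Theta\big),\qquad t\in I .
\end{equation}
Fix $s<t$ in $I$. Put $\delta=t-s$, $\delta_j=2^{-j}\delta$ and $t^j_i=s+i\delta_j$, and define
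\[
R_j=\sum_{i=0}^{2^j-1}\Phi_{t^j_i,t^j_{i+1}}(\zeta_{t^j_i})-\Phi_{s,t}(0).
\]
By \eqref{Phi},
\[
\|R_0\|_{L^p}\le C\big(M_n\delta^\gamma h+\delta^{\gamma'}\big)m(s)+C\delta2^{-n/2}.
\]
For $j\ge1$, $R_j-R_{j-1}$ is a sum of $2^{j-1}$ terms of the form $\Phi_{u,u+\delta_j}(\zeta_u)-\Phi_{u,u+\delta_j}(\zeta_{u-\delta_j})$. The definition of $\Theta$ and the second inequality in \eqref{pos} give
\[
\|\zeta_u-\zeta_{u-\delta_j}\|_{L^p}\le\Theta(\delta_j/h)^\gamma,\qquad
\big\|\,\|e^{uA}(\zeta_u-\zeta_{u-\delta_j})\|_{\delta_j}\big\|_{L^p}\le2\delta_j\Theta(\delta_j/h)^\gamma .
\]
Therefore \eqref{Phi} yields
\[
\|R_j-R_{j-1}\|_{L^p}\le C\big(M_n\delta^{1+\gamma}2^{-2\gamma j}+\delta^{\gamma'}2^{-(\gamma+\gamma'-1)j}\big)\Theta(\delta/h)^\gamma+C\delta2^{-n/2}.
\]
Finally, Hypothesis \ref{H2} and the Lipschitz continuity of $\zeta$ give $|\zeta_t-\zeta_s-R_n|_K\le C\delta e^{-cn}$. We add these bounds over $j\le n$ and use \eqref{gam}. Dividing by $(\delta/h)^\gamma$ and taking the supremum, we obtain
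\[
\Theta\le C_1\big(M_nh^{1+\gamma}+h^{\gamma'}\big)\big(m(a)+\Theta\big)+Ce^{-cn},
\]
where $C_1$ does not depend on $h_0$, $n$ or $a$. Since $\gamma\ge1/4$, we have $M_nh^{1+\gamma}+h^{\gamma'}\le2h_0^{1/4}$. Choose $h_0$ with $2C_1h_0^{1/4}\le1/2$. Then, by \eqref{m},
\begin{equation}\label{step}
\Theta\le m(a)+Ce^{-cn},\qquad\sup_{t\in I}m(t)\le4m(a)+Ce^{-cn}.
\end{equation}

\smallskip\noindent\emph{Step 3: iteration.}
We cover $[0,T]$ by at most $CM_n^{4/5}$ consecutive intervals of this type. Since $m(0)\le CM_n^{4/5}|z|_K$, iteration of \eqref{step} bounds $m$ and $\Theta$ on each of them by the right-hand side of \eqref{goal}. As $\gamma p>1$, Kolmogorov's criterion on the rescaled interval gives $\|\sup_{t\in I}|\zeta_t-\zeta_a|_K\|_{L^p}\le C\Theta$. Summing over the intervals proves \eqref{goal}.
\end{proof}

\section{Strong uniqueness for the wave equation with measurable drift}\label{sec-meas}

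Let $\beta$ be a real Brownian motion and let $g:[0,1]\times\R\to[-1,1]$ be Borel. Davie \cite[Proposition 2.1]{Da} proved that, with an absolute constant $C$,
\[
\E\Big(\int_0^1\big[g(r,\beta_r+a)-g(r,\beta_r)\big]dr\Big)^p\le C^p(p/2)!\,|a|^p,\qquad a\in\R,\quad p=2,4,\dots
\]
For an interval $I\subset[0,1]$ put $\Psi_I(a)=\int_Ig(r,\beta_r+a)\,dr$. By scaling and the Markov property, Davie's bound gives
\begin{equation}\label{davie}
\P\big(|\Psi_I(a)-\Psi_I(\tilde a)|>\lambda|I|^{1/2}|a-\tilde a|\big)\le2e^{-c\lambda^2},\qquad\lambda>0 .
\end{equation}
The next lemma adapts the chaining argument of \cite{Da}. Note that $z$ need not be adapted.

\begin{lemma}\label{chain}
Assume also that $g$ is continuous in its second variable, and let $R\ge1$ and $n\ge1$. With probability at least $1-2^{-n}$, the inequality
\[
\Big|\int_0^t\big[g(r,\beta_r+z(r))-g(r,\beta_r)\big]dr\Big|\le C_R\sqrt n\Big(|z(0)|+\int_0^t|z'(r)|\,dr\Big)+C_R2^{-n/4}
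\]
holds simultaneously for all $t\in[0,1]$ and all $R$-Lipschitz functions $z:[0,1]\to[-R,R]$.
\end{lemma}

\begin{proof}
By \eqref{davie} and a union bound, with probability at least $1-2^{-n}$ we have
\[
|\Psi_I(a)-\Psi_I(\tilde a)|\le C_R\sqrt j\,|I|^{1/2}|a-\tilde a|
\]
for all $j\ge n$, all $I$ with endpoints in $2^{-j}\Z$, and all $a,\tilde a\in2^{-j}\Z\cap[-R-1,R+1]$. We work on this event. Rounding $t$ down changes the integral by at most $2^{1-n}$, so we may assume $t\in2^{-n}\Z$.

For $j\ge0$ define a step function $z_j$ as follows. On each dyadic interval of length $2^{-j}$, it equals the value of $z$ at the left endpoint, rounded down to $2^{-\max(j,n)}\Z$. Put $E_j=\int_0^t[g(r,\beta_r+z_j(r))-g(r,\beta_r)]dr$. By continuity, $E_j$ converges to the integral in the statement. Also $|E_0|\le C_R\sqrt n(|z(0)|+2^{-n})$.

Let $1\le j\le n$. On a dyadic interval of length $2^{1-j}$ with left half $I'$, the functions $z_j$ and $z_{j-1}$ agree on $I'$, and on the right half they differ by at most $\int_{I'}|z'|+2^{-n}$. Hence
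\[
|E_j-E_{j-1}|\le C_R\sqrt n\,2^{-j/2}\Big(\int_0^t|z'|+2^{j-n}\Big).
\]
For $j>n$ we have $|z_j-z_{j-1}|\le C_R2^{-j}$, so $|E_j-E_{j-1}|\le C_R\sqrt j\,2^{-j/2}$. Summing over $j$ proves the lemma.
\end{proof}

\begin{theorem}\label{meas}
Let $b:[0,T]\times[0,1]\times\R\to\R$ be Borel and bounded. For every $x\in L^2(0,1)\times H^{-1}(0,1)$, equation \eqref{wave}, understood as \eqref{mild}, has a strong solution and pathwise uniqueness holds.
\end{theorem}

\begin{proof}
By Remark \ref{girs} only pathwise uniqueness needs a proof. Let $|b|\le L$. Setting $b=0$ after time $T$ and enlarging the probability space, we may assume that solutions are defined for all times. We show that two solutions with the same $\F_0$-measurable initial condition agree on $[0,1/2]$. Iteration then gives the theorem.

Let $y,\hat y$ be jointly measurable versions of the two displacements. We work under the measure $\Q$ associated with the first solution.

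\smallskip\noindent\emph{Step 1: characteristics.}
Extend $y,\hat y$ to odd $2$-periodic functions of $\xi$. Extend any drift $g(t,\xi,a)$ by $g(t,-\xi,a)=-g(t,\xi,-a)$ and $2$-periodicity in $\xi$. For Borel $g$ with $|g|\le L$ put
\[
f^g(t,\xi)=g(t,\xi,\hat y(t,\xi))-g(t,\xi,y(t,\xi)),\qquad P^g(t,q)=\int_0^tf^g(r,q+r)\,dr .
\]
The function $f^g$ is odd in $\xi$. Write $P=P^b$. By d'Alembert's formula, $\hat y-y$ coincides almost everywhere with
\[
Z(t,\xi)=\frac12\int_0^t\int_{\xi-(t-s)}^{\xi+(t-s)}f^b(s,\eta)\,d\eta\,ds .
\]
This function vanishes for $t=0$ and for $\xi\in\Z$. Put $z_q(r)=Z(r,q+r)$. Using that $f^b$ is odd, we find
\begin{equation}\label{dal}
z_q(t)=-\int_0^tP(r,-q-2r)\,dr,\qquad\partial_\xi Z(t,\xi)=-\tfrac12\big[P(t,\xi-t)+P(t,-\xi-t)\big].
\end{equation}
Let $d_q(r)=\min\{r,\dist(q+r,\Z)\}$. By \eqref{dal}, on $[0,1]$ we have
\begin{equation}\label{apriori}
|z_q'|\le2L,\qquad|z_q|\le2L\,d_q .
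\end{equation}
Let $\|\cdot\|_*$ be the norm of $L^2(\Omega\times(0,2),\Q\otimes dq)$, and let $e(t)=\sup_{s\le t}\|P(s,\cdot)\|_*$, which is bounded on $[0,1]$. By \eqref{dal}, $\|z_\cdot(r)\|_*\le r\,e(r)$. Hardy's inequality on each interval between consecutive integers gives
\[
\|Z(r,\cdot)/\dist(\cdot,\Z)\|_*\le2\|\partial_\xi Z(r,\cdot)\|_*\le2e(r).
\]
Consequently
\begin{equation}\label{hardy}
\big\|\,|z'_\cdot(r)|+|z_\cdot(r)|/d_\cdot(r)\big\|_*\le4e(r).
\end{equation}

\smallskip\noindent\emph{Step 2: a Brownian motion along each piece of a characteristic.}
Regard $\widetilde W$ as a white noise on $\R_+\times(0,1)$. For $t\le1$ and $\xi\in(0,1)$, the method of images gives, almost everywhere,
\begin{equation}\label{field}
y(t,\xi)=y^0(t,\xi)+\tfrac12\widetilde W(\mathcal R(t,\xi)).
\end{equation}
Here $y^0$ is the free wave, which is $\F_0$-measurable, and
\[
\mathcal R(t,\xi)=\big\{(s,\eta):\ s>0,\ |\xi-\eta|<t-s<\min(\xi+\eta,\,2-\xi-\eta)\big\}.
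\]
By Fubini's theorem, for almost every $q$, almost surely both \eqref{field} and $\hat y=y+Z$ hold at almost every point of the line $(r,q+r)$. Fix such a $q$.

Cut each component $(a,a')$ of $\{r>0:q+r\notin\Z\}$ at the points at distance $2^{-j}(a'-a)$, $j\ge1$, from its endpoints. Each resulting interval $I=[r_0,r_1]$ has length $h\le1/4$ and satisfies $h\le d_q\le2h$ on $I$. It also has an adjacent interval $I^-$ of the same family on its left. We consider only those $I$ with $r_0<1/2$; they lie in $[0,1]$.

Fix such an $I$. We may assume that $q+r\in(0,1)$ on $I$, because in every strip between consecutive integers the extended field has the form \eqref{field}, with the translated or reflected noise. We have
\[
\mathcal R(r,q+r)=\{s>0,\ \ q<\eta-s<2-q-2r,\ \ -q<\eta+s<q+2r\}.
\]
Consider the rectangle
\[
\Pi=\{q<\eta-s<q+2h,\ \ q+2r_0<\eta+s<q+2r_1\}.
\]
Since $h\le r_0$, $h\le1-q-r_1$ and $q+r_0>0$, for $r\in I$ we have
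\[
\mathcal R(r,q+r)\cap\Pi=\Pi\cap\{\eta+s<q+2r\}.
\]
These sets increase with $r$ and have area $2h(r-r_0)$. Therefore, for $r=r_0+h\theta$,
\[
y(r,q+r)=y^*(\theta)+\frac h{\sqrt2}\,\beta_\theta,\qquad\text{for a.e. }\theta\in[0,1],
\]
where $\beta$ is a standard Brownian motion. The process $y^*$ is determined by $\F_0$ and the noise outside $\Pi$, so it is independent of $\beta$.

\smallskip\noindent\emph{Step 3: the estimate for continuous drifts.}
Let $|g|\le L$, with $g$ continuous in its last variable. Conditionally on $y^*$, we apply Lemma \ref{chain} to
\[
(\theta,a)\mapsto L^{-1}g\big(r,q+r,y^*(\theta)+ha/\sqrt2\big),\qquad z(\theta)=\sqrt2\,h^{-1}z_q(r),\qquad r=r_0+h\theta .
\]
By \eqref{apriori}, we can take $R$ depending only on $L$. Off the event of the lemma we use the trivial bound $2Lh$. We obtain, for $t>r_0$,
\[
\Big|\int_{I\cap[0,t]}f^g(r,q+r)\,dr\Big|\le C\sqrt n\Big(|z_q(r_0)|+\int_{I\cap[0,t]}|z_q'|\Big)+h\rho_I,\qquad\|\rho_I\|_{L^2}\le C2^{-n/4}.
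\]
Moreover $|z_q(r_0)|\le\int_{I^-}(|z_q'|+2|z_q|/d_q)$. Summing over $I$ gives, for $t\le1/2$,
\[
\|P^g(t,q)\|_{L^2}\le C\sqrt n\int_0^t\big\|\,|z_q'(r)|+|z_q(r)|/d_q(r)\big\|_{L^2}\,dr+C2^{-n/4}.
\]
We take the $L^2$ norm in $q$ and use \eqref{hardy}:
\begin{equation}\label{gron}
\|P^g(t,\cdot)\|_*\le C\sqrt n\int_0^te(r)\,dr+C2^{-n/4},\qquad t\le1/2,
\end{equation}
where $C$ depends only on $L$.

\smallskip\noindent\emph{Step 4: conclusion.}
By \eqref{field}, $y(t,\xi)$ has an absolutely continuous law for almost every $(t,\xi)$. So does $\hat y(t,\xi)$, by the same argument under the equivalent measure associated with the second solution. Choose continuous $g_m\to b$ Lebesgue almost everywhere, with $|g_m|\le L$. Then $f^{g_m}\to f^b$ for almost every $(\omega,t,\xi)$. By dominated convergence, \eqref{gron} holds for $g=b$.

Gronwall's lemma now gives $e(1/2)\le C2^{-n/4}e^{C\sqrt n}$ for every $n$. Hence $e(1/2)=0$, and \eqref{dal} shows that $Z=0$ for $t\le1/2$. The velocities are the time derivatives of the displacements, so they agree as well.
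\end{proof}

\section{Construction of the counterexamples}\label{sec-counter}

We first treat \eqref{kin} with $d=1$. Put $(\kappa,\alpha_*)=(1,2/3)$ in case (a) of Theorem \ref{counter}, and $(\kappa,\alpha_*)=(0,1/2)$ in case (b). Since the drifts are bounded, we may assume $1/3\le\alpha<\alpha_*$. Set
\[
\eta=(\alpha_*-\alpha)/4,\qquad t_n=2^{-n},\qquad\varepsilon_n=\exp\big(-(1-\eta)^{-n}\big).
\]
Then $\varepsilon_{n-1}=\varepsilon_n^{1-\eta}$, and every positive power of $\varepsilon_n$ decays faster than any exponential in $n$. In this section constants depend only on $\alpha$ and $\kappa$.

On $[t_n,t_{n-1}]$ the drift will act for a short time $\ell$, divided into $N$ blocks of length $\tau$. It has amplitude $a$ and changes the velocity by about $s$. The free motion that follows turns this change into a separation of order at least $\varepsilon_{n-1}$. Omitting the index $n$, we define
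\[
\varepsilon=\varepsilon_n,\quad\ell=\varepsilon^{2\eta},\quad N=\lceil\varepsilon^{-2(1-\alpha_*)}\rceil,\quad\tau=\frac\ell N,\quad s=4^n\varepsilon^{1-\eta},\quad a=\frac s{\tau\sqrt N},\quad\mu=\frac{s\ell}\varepsilon=4^n\varepsilon^\eta .
\]
Thus
\begin{equation}\label{par}
a\le2\cdot4^n\varepsilon^{\alpha+\eta},\qquad\tau\le\varepsilon^{2-2\alpha_*+2\eta}.
\end{equation}
We use only $n>n_0$, where $n_0$ is large. In particular $t_{n_0}\le T$, $\ell\le2^{-n}$ and $\mu\le1$.

Let $(g_{n,j})$ be independent complex variables whose real and imaginary parts are independent and standard normal. We take them independent of $\beta$. For $0\le j<N$ let $r_j=t_n+j\tau$ and $I_j=[r_j,r_j+\tau)$. Define
\begin{equation}\label{drift}
b(t,y,v)=a\operatorname{Re}\big(g_{n,j}\,e^{i\psi_j(t,y,v)}\big),\qquad\psi_j(t,y,v)=\frac{y-\kappa(t-r_j)v}\varepsilon,\qquad t\in I_j ,
\end{equation}
and set $b=0$ at all other times.

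On $I_j$, the supremum of $|b|$, its $\alpha$-H\"older constant in $y$ and its Lipschitz constant in $v$ are all at most $2a|g_{n,j}|\varepsilon^{-\alpha}$. For the last of these we use $\kappa\tau/\varepsilon\le\varepsilon^{-1/3}$. By the Borel--Cantelli lemma, almost surely $\max_j|g_{n,j}|\le\varepsilon_n^{-\eta/2}$ for all large $n$. So by \eqref{par}, almost every $b$ is bounded and has the regularity required in Theorem \ref{counter}. Also $\E\sup_{y,v}|b(t,y,v)|\le C$ for all $t$.

For $m>n_0$, the drift is Lipschitz in $(y,v)$ uniformly for $t\ge t_m$. Let $X=(y,v)$ and $\hat X=(\hat y,\hat v)$ be the solutions of \eqref{kin} that start at time $t_m$ from $(0,0)$ and $(\varepsilon_m,0)$. For $n_0\le n\le m$ consider the event
\[
\mathcal E_n=\Big\{\dist\Big(\frac{\hat y_{t_n}-y_{t_n}}{\varepsilon_n},2\pi\Z\Big)\ge2^{-n},\quad|\hat v_{t_n}-v_{t_n}|\le\varepsilon_n^{1-\eta}\Big\}.
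\]
Probabilities refer to $\beta$ and $(g_{n,j})$ jointly. The event $\mathcal E_m$ is sure.

\begin{lemma}\label{amp}
If $n_0$ is large enough, then $\P(\mathcal E_n\setminus\mathcal E_{n-1})\le C2^{-n}$ for all $n_0<n\le m$.
\end{lemma}

\begin{proof}
Write $g_j=g_{n,j}$. Let $\mathcal H$ be generated by the whole path of $\beta$ and by the $g_{n',j}$ with $n'>n$. Put $\mathcal H_j=\mathcal H\vee\sigma(g_0,\dots,g_{j-1})$. Note that $\mathcal E_n\in\mathcal H$.

\smallskip\noindent\emph{Step 1: comparison with the motion without drift.}
Let $X^j=(y^j,v^j)$ solve \eqref{kin} with zero drift, starting from $X_{r_j}$ at time $r_j$. This process is $\mathcal H_j$-measurable. For $t\in[t_n,t_{n-1}]$ put
\[
\Delta_t=v_t-v^0_t=\int_{t_n}^tb(r,X_r)\,dr,\qquad\Delta^0=\int_{t_n}^{t_n+\ell}b(r,X_r^0)\,dr .
\]
We claim that
\begin{equation}\label{pert}
\sup_t\|\Delta_t\|_{L^2}\le Cs,\qquad\|\Delta_{t_n+\ell}-\Delta^0\|_{L^2}\le Cs\mu .
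\end{equation}
On $I_j$ we have $|\psi_j(r,X_r)-\psi_j(r,X_r^j)|\le2a|g_j|\tau^2/\varepsilon$. Hence
\begin{equation}\label{blk}
\Big\|\sum_j\int_{I_j}|b(r,X_r)-b(r,X_r^j)|\,dr\Big\|_{L^2}\le\frac{CNa^2\tau^3}\varepsilon=\frac{Cs^2\tau}\varepsilon\le Cs\mu .
\end{equation}
The variables $\int_{I_j}b(r,X_r^j)\,dr$ are martingale differences for $(\mathcal H_{j+1})_j$, with $L^2$ norm at most $a\tau$. An incomplete block contributes at most $Ca\tau$ in $L^2$. Since $a\tau\sqrt N=s$, the first bound in \eqref{pert} follows.

Next, for $r\in I_j$,
\[
v^j_r-v^0_r=\Delta_{r_j},\qquad y^j_r-y_r^0=\int_{t_n}^{r_j}\Delta_t\,dt+(r-r_j)\Delta_{r_j}.
\]
So $\|\psi_j(r,X_r^j)-\psi_j(r,X_r^0)\|_{L^2}\le Cs\ell/\varepsilon=C\mu$. The martingale differences $\int_{I_j}[b(r,X_r^j)-b(r,X_r^0)]dr$ therefore have $L^2$ norm at most $Ca\tau\mu$. Together with \eqref{blk}, this gives the second bound in \eqref{pert}.

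The same bounds hold for the corresponding objects $\hat X^0,\hat\Delta,\hat\Delta^0$. The processes $\Delta_t,\hat\Delta_t$ are constant after time $t_n+\ell$, and $\ell\le\mu$. Integrating over $[t_n,t_{n-1}]$, we get
\begin{equation}\label{dec}
\frac{\hat y_{t_{n-1}}-y_{t_{n-1}}}{\varepsilon_{n-1}}=Y+\rho,\qquad Y=\frac{\hat y^0_{t_{n-1}}-y^0_{t_{n-1}}+2^{-n}(\hat\Delta^0-\Delta^0)}{\varepsilon_{n-1}},
\end{equation}
with $\|\rho\|_{L^2}\le Cs\mu/\varepsilon_{n-1}=C16^n\varepsilon^\eta$.

\smallskip\noindent\emph{Step 2: the Gaussian term.}
We have
\[
\hat\Delta^0-\Delta^0=a\sum_j\operatorname{Re}(g_jc_j),\qquad c_j=\int_{I_j}\big(e^{i\psi_j(r,\hat X^0_r)}-e^{i\psi_j(r,X^0_r)}\big)dr .
\]
The $c_j$ are $\mathcal H$-measurable. So, given $\mathcal H$, the variable $Y$ is Gaussian with variance $4^{-n}\varepsilon_{n-1}^{-2}a^2\sum_j|c_j|^2$.

Let $\mathcal A\in\mathcal H$ be the event that $|\psi_j(r,X_r^0)-\psi_j(r_j,X^0_{r_j})|\le\varepsilon^\eta$ for all $j$ and all $r\in I_j$. We check that $\P(\mathcal A^c)\le C\varepsilon^\eta$.
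\begin{itemize}
\item If $\kappa=0$, then by \eqref{par} this increment is at most $\varepsilon^{2\eta}\sup_{[t_n,t_{n-1}]}|v^0|$. The supremum has expectation at most $C$, and Markov's inequality applies.
\item If $\kappa=1$, the increment equals $-\varepsilon^{-1}\int_{r_j}^r(t-r_j)\,d\beta_t$. This is a Gaussian martingale with variance at most $\tau^3/\varepsilon^2\le\varepsilon^{6\eta}$. Hence $\P(\mathcal A^c)\le2N\exp(-\varepsilon^{-4\eta}/2)$.
\end{itemize}
Put $\theta=(\hat y_{t_n}-y_{t_n})/\varepsilon$. On $\mathcal E_n$, for $r\in I_j$,
\[
|\psi_j(r,\hat X^0_r)-\psi_j(r,X^0_r)-\theta|\le|\hat v_{t_n}-v_{t_n}|\,\ell/\varepsilon\le\varepsilon^\eta,\qquad|e^{i\theta}-1|\ge\tfrac2\pi2^{-n}.
\]
On $\mathcal E_n\cap\mathcal A$ it follows that $|c_j|\ge\tau(\frac2\pi2^{-n}-3\varepsilon^\eta)\ge\tau2^{-n-1}$ for all $j$. On this event the conditional standard deviation of $Y$ is at least $2^{-2n-1}s/\varepsilon_{n-1}=1/2$.

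\smallskip\noindent\emph{Step 3: conclusion.}
A Gaussian variable with standard deviation at least $1/2$ has, modulo $2\pi$, a density bounded by an absolute constant. Hence
\[
\P\big(\mathcal E_n\cap\mathcal A\cap\{\dist(Y,2\pi\Z)<3\cdot2^{-n}\}\big)\le C2^{-n}.
\]
Also $\P(|\rho|>2^{-n})\le C32^n\varepsilon^\eta\le C2^{-n}$. By \eqref{dec}, this deals with the first condition in $\mathcal E_{n-1}$. For the second, on $\mathcal E_n$ we have
\[
|\hat v_{t_{n-1}}-v_{t_{n-1}}|\le\varepsilon_{n-1}+|\Delta_{t_{n-1}}|+|\hat\Delta_{t_{n-1}}| .
\]
By \eqref{pert}, the right-hand side has expectation at most $C4^n\varepsilon_{n-1}$. So it exceeds $\varepsilon_{n-1}^{1-\eta}$ with probability at most $C4^n\varepsilon_{n-1}^\eta\le C2^{-n}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
Let $\mathcal S_m$ be the event that the two solutions started at $t_m$ satisfy $|\hat y_{t_n}-y_{t_n}|\ge2^{-n}\varepsilon_n$ for all $n_0\le n\le m$. By Lemma \ref{amp} we can fix $n_0$ such that $\P(\mathcal S_m)\ge3/4$ for all $m>n_0$. The reverse Fatou lemma gives
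\[
\E\Big[\limsup_m\P\big(\mathcal S_m\mid(g_{n,j})\big)\Big]\ge3/4 .
\]
We can therefore fix a realization of $(g_{n,j})$ for which $b$ has the required regularity and $\mathcal S_m$ has probability at least $1/2$ for infinitely many $m$. From now on $b$ is deterministic.

Extend the two solutions as constants on $[0,t_m]$. Since $b$ is bounded, the laws of $(X,\hat X,\beta)$ in $C([0,T];\R^5)$ are tight. Take a limit point along the above values of $m$. Because $b$ is bounded and continuous in $(y,v)$, in the limit $X$ and $\hat X$ both solve \eqref{kin} from $(0,0)$. The independence of the increments of $\beta$ from the past of the triple also passes to the limit. So $\beta$ is a Brownian motion for the joint filtration. The portmanteau theorem, applied to the closed sets defined by finitely many $n$, gives
\begin{equation}\label{sep}
\P\big(|\hat y_{t_n}-y_{t_n}|\ge2^{-n}\varepsilon_n\text{ for all }n\ge n_0\big)\ge1/2 .
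\end{equation}
Thus pathwise uniqueness fails for \eqref{kin}, on every time interval $[0,t]$ with $t>0$.

For \eqref{mild}, let $\chi(y)=\max(-1,\min(y,1))$ and
\[
B(t,x)=\Big[b\big(t,\langle x_1,e_1\rangle,\langle x_2,e_1\rangle\big)+\lambda_1\chi\big(\langle x_1,e_1\rangle\big)\Big]e_1 .
\]
The map $x_2\mapsto\langle x_2,e_1\rangle$ is bounded on $V'$, so $B$ has the stated regularity. The equation for the first mode is
\[
dy=v\,dt,\qquad dv=\big[b(t,y,v)+\lambda_1(\chi(y)-y)\big]dt+d\beta .
\]
The two solutions above satisfy it until the stopping time $T\wedge\inf\{t:|y_t|\vee|\hat y_t|\ge1\}$, which is positive. We continue them after this time, using that the coefficients are Lipschitz away from $t=0$. The other modes satisfy linear equations. We drive them by further independent Brownian motions, the same for both solutions. This gives two weak mild solutions with the same $W$, and by \eqref{sep} they differ.

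Finally, suppose that there were a strong solution $X=\Phi(W)$. The joint law of $(X,W)$ is unique by Remark \ref{girs}, so every solution would equal $\Phi(W)$. This contradicts what we have just proved. The same argument applies to \eqref{kin}.
\end{proof}

\appendix
\section{Appendix: explicit controls for the wave equation}

The controls below come from multiplying a free wave by a cutoff function. The same classical device is used in the Appendix of \cite{MP}. Here we keep track of the whole controlled path, and we use the norm $\|\cdot\|_\rho$.

\begin{lemma}\label{control}
Let $k\in K$ and $\rho>0$.
\begin{itemize}
\item[(i)] Let $w(r)=(e^{rA}k)_1$, and let $\phi\in C^2([0,\rho])$ satisfy $\phi(0)=\phi'(0)=0$. Then $u=\phi''w+2\phi'w'$ belongs to $L^2(0,\rho;U)$, and $\LL_ru=\big(\phi w,(\phi w)'\big)(r)$ for $r\le\rho$.
\item[(ii)] There is $u\in L^2(0,\rho;U)$ with $\LL_\rho u=k$ and $\|u\|\le C\rho^{-3/2}\|k\|_\rho$, where $C$ is absolute.
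\end{itemize}
\end{lemma}

\begin{proof}
(i) The function $u$ is continuous in $U$ by \eqref{free}. The coefficient $w_j=\langle w,e_j\rangle$ solves $w_j''+\lambda_jw_j=0$. Hence $(\phi w_j)''+\lambda_j\phi w_j=\langle u,e_j\rangle$, with zero initial data. The variation of constants formula gives the claim in each mode.

(ii) Apply (i) to $e^{-\rho A}k$, with $\phi(r)=3(r/\rho)^2-2(r/\rho)^3$. Since $\phi(\rho)=1$ and $\phi'(\rho)=0$, we get $\LL_\rho u=k$. By \eqref{free} and \eqref{shift}, both $|w|_U$ and $\rho|w'|_U$ are at most $\|k\|_\rho$ on $[0,\rho]$. So $|u(r)|_U\le C\rho^{-2}\|k\|_\rho$, which gives the bound on $\|u\|$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB} D. Addona, D. A. Bignamini, Pathwise uniqueness in infinite dimension under weak structure conditions, arXiv:2405.14819.

\bibitem{AMP} D. Addona, F. Masiero, E. Priola, A BSDEs approach to pathwise uniqueness for stochastic evolution equations, J. Differential Equations 366 (2023), 192--248.

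\bibitem{ABGS} L. Anzeletti, O. Butkovsky, M. Gerencs\'er, A. Shaposhnikov, Uniqueness for stochastic differential equations in Hilbert spaces with irregular drift, arXiv:2512.25003.

\bibitem{BDMP} A.-M. Bogso, M. Dieye, O. Menoukeu Pamen, F. Proske, Smoothness of solutions of hyperbolic stochastic partial differential equations with $L^\infty$-vector fields, arXiv:2212.08466.

\bibitem{CG} R. Catellier, M. Gubinelli, Averaging along irregular curves and regularisation of ODEs, Stochastic Process. Appl. 126 (2016), 2323--2366.

\bibitem{CJ} N. Champagnat, P.-E. Jabin, Well posedness in any dimension for Hamiltonian flows with non BV force terms, Comm. Partial Differential Equations 35 (2010), 786--816.

\bibitem{CdR} P.-E. Chaudru de Raynal, Strong existence and uniqueness for stochastic differential equation with H\"older drift and degenerate noise, arXiv:1205.6688.

\bibitem{Da} A. M. Davie, Uniqueness of solutions of stochastic differential equations, Int. Math. Res. Not. (2007), Art. ID rnm124.

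\bibitem{GLPS} F. Golse, P.-L. Lions, B. Perthame, R. Sentis, Regularity of the moments of the solution of a transport equation, J. Funct. Anal. 76 (1988), 110--125.

\bibitem{HR} E. Hess-Childs, K. Rowan, Sharp pathwise nonuniqueness for additive SDEs, arXiv:2604.23883.

\bibitem{Le} K. L\^e, A stochastic sewing lemma and applications, Electron. J. Probab. 25 (2020), no. 38.

\bibitem{MP} F. Masiero, E. Priola, Well-posedness of semilinear stochastic wave equations with H\"older continuous coefficients, J. Differential Equations 263 (2017), 1773--1812. Correction: arXiv:1607.00029. Section numbers refer to the correction.

\bibitem{MP24} F. Masiero, E. Priola, Partial smoothing of the stochastic wave equation and regularization by noise phenomena, J. Theoret. Probab. 37 (2024), 2738--2774.

\bibitem{On} M. Ondrej\'at, Uniqueness for stochastic evolution equations in Banach spaces, Dissertationes Math. 426 (2004).

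\bibitem{Pa} S. Pagliarani, McKean--Vlasov differential equations: an introduction and a focus on some kinetic models, arXiv:2608.30493.

\bibitem{Pr} E. Priola, On Davie's uniqueness for some degenerate SDEs, arXiv:1912.02776.

\bibitem{WZ} F.-Y. Wang, X. Zhang, Degenerate SDE with H\"older--Dini drift and non-Lipschitz noise coefficient, SIAM J. Math. Anal. 48 (2016), 2189--2226.

\end{thebibliography}
\end{document}
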